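\documentclass[10pt,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title{Optimal One-Bit Distributed Detection with Ordered Transmissions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $n$ sensors chooses a transmission time from its own observation, and the first to transmit decides a binary test for the whole network. Braca, Marano and Matta proved that this scheme is consistent under extreme-value and tail assumptions. We show that their tail condition alone is necessary and sufficient, and we then find the best scheme. A suitable timer, common to all sensors, reproduces exactly the likelihood ratio test based on the smallest and the largest log-likelihood ratios in the network. It is optimal among common timers for every $n$. If the log-likelihood ratio has a log-concave density, it is optimal among all sensor-dependent timers, for every $n$ and every prior. For smooth densities and $n\ge3$, log-concavity is also necessary for this. Without any shape assumption, it is optimal to within a factor $1+o(1)$ whenever the log-likelihood ratio is unbounded in both directions. We also determine the best error decay for every pair of equivalent distributions, and show that bounded clock offsets never destroy consistency.
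\end{abstract}

\section{Introduction}
\IEEEPARstart{R}{adio} transmissions use up much of the energy of a wireless sensor network, so a detector should need as few of them as possible. Time can partly replace them. If a sensor waits for a period that depends on its observation, then the first message also reveals that everyone else was still waiting. This paper studies how well a network can decide when that first message is the only one.

\subsection{Related work \& motivations}
Ordered transmissions are due to Blum and Sadler~\cite{BS}. The single-transmission scheme is due to Braca, Marano and Matta~\cite{BMM,BMM2}. Theorem~1 of~\cite{BMM} shows that the local statistic of largest modulus behaves as the sample maximum under one hypothesis and as the sample minimum under the other, which yields consistency. It assumes unbounded support, attraction to an extreme-value law, convergence of the normalized network size, and tail dominance. That paper does not optimize the transmission policy or bound the error from below, and it leaves the effect of clock offsets as an open problem.

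Later work on ordering, such as~\cite{Sri,SG}, reduces the average number of transmissions. Timers are optimized in~\cite{SMY}, with the different aim of selecting the best node without collisions. We know of no earlier optimality result for the single-transmission detector.

Some of our themes have precedents in other models. Comparing maxima through tail ratios is classical~\cite{Res}. Unbounded likelihood ratios govern consistency in finite-memory and tandem detection~\cite{Cov,HC,TTW}, and the balancing of rare events in Appendix~A follows an idea of~\cite{HC}. In parallel networks, identical sensor rules achieve the best error exponent~\cite{Tsi}, and their exact optimality is studied in~\cite{IT,ZVW}. Those results do not cover a race between timers.

\subsection{Main results \& organization}
Theorem~\ref{th:cons} turns the main theorem of~\cite{BMM} into an equivalence, with no extreme-value assumption. Our central results are Theorems~\ref{th:common} and~\ref{th:exact}. The first gives the best common policy. The second shows that log-concavity makes it the best of all policies, and that this condition is sharp. Theorem~\ref{th:asym} removes log-concavity for large networks, and Theorem~\ref{th:rate} gives the optimal error decay in general.

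Section~\ref{sec:model} sets up the problem, Section~\ref{sec:main} states the theorems, Section~\ref{sec:appl} applies them, and Section~\ref{sec:sum} concludes. The proofs of the theorems are in the appendices.

\section{Problem statement}\label{sec:model}
\subsection{Preliminaries}
Under $\cH_j$, $j=0,1$, the observations $X_1,\dots,X_n$ are iid with law $P_j$. We assume that $P_0\ne P_1$ are mutually absolutely continuous. Let $L_i=\log(dP_1/dP_0)(X_i)$, and let $L$ denote a generic copy. Probabilities under $\cH_j$ are written $\Pr_j$.

\begin{definition}[Policy]
Sensor $i$ computes an atomless real variable $Z_i$ from $X_i$ and private randomness. It fires at time $\tau_i=1/|Z_i|$ and sends the sign of $Z_i$. The first sign sent is final, so $\cH_1$ is chosen if and only if
\begin{equation}\label{eq:rule}
\max_i Z_i+\min_i Z_i>0 .
\end{equation}
The policy is \emph{common} if all sensors use the same map.
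\end{definition}

Time and bit may thus be arbitrary functions of the observation. This includes the modulus ordered (MO) systems of~\cite{BMM} with any threshold. We call the choice $Z_i=L_i$ the $\ell$-MO policy. Ties resolved at random or by sensor index are covered, by opening a gap in the time axis at each atom. A default decision is a late firing. A longer message would not help, since the first sensor already knows all that the receiver could learn.

Let $\alpha$ and $\beta$ be the false alarm and miss probabilities. For priors $\pi_0,\pi_1>0$, let $R_n$ be the infimum of $\pi_0\alpha+\pi_1\beta$ over all policies, and $R_n^c$ the infimum over common policies.

Let $\xi_i\in(0,1)$ be the rank of $L_i$, that is, its probability integral transform under $\cH_0$, randomized at atoms. Then $L_i=\lambda(\xi_i)$, where $\lambda$ is the nondecreasing $\cH_0$-quantile function of $L$. The rank is uniform under $\cH_0$ and has density $e^{\lambda}$ under $\cH_1$.

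\begin{lemma}[Monotone policies]\label{lem:mono}
Any policy can be replaced by one in which each $Z_i$ is an increasing function of $\xi_i$, with the same $\alpha$ and no larger $\beta$. A common policy remains common.
\end{lemma}
\begin{IEEEproof}
Let $Z_i'$ be the $\cH_0$-quantile function of $Z_i$ evaluated at $\xi_i$. It has the same $\cH_0$-law as $Z_i$. The Neyman--Pearson lemma gives $\Pr_1(Z_i'>z)\ge\Pr_1(Z_i>z)$ for all $z$. The claim follows because~\eqref{eq:rule} is monotone in each $Z_i$.
\end{IEEEproof}

\subsection{Detector design}
Let $n\ge2$, $\xi_-=\min_i\xi_i$ and $\xi_+=\max_i\xi_i$. The pair $(\xi_-,\xi_+)$ has $\cH_0$-density $n(n-1)(w-s)^{n-2}$ on the triangle $0<s<w<1$. Its log-likelihood ratio is
\[
K_n(s,w)=\lambda(s)+\lambda(w)+(n-2)\log\frac{\int_s^w e^{\lambda}}{w-s}.
\]
This is nondecreasing in both arguments. If $L$ is atomless and $l,u$ are the smallest and largest $L_i$, then
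\begin{equation}\label{eq:K}
K_n=l+u+(n-2)\log\frac{\Pr_1(l<L<u)}{\Pr_0(l<L<u)}.
\end{equation}

Call a subset $\Gamma$ of the triangle an \emph{upper set} if increasing either coordinate within the triangle never leads out of $\Gamma$. For $0<r<1$ put, with $\sup\emptyset=0$,
\begin{align*}
s(r)&=\sup\{s\in(0,1-r):(s,s+r)\notin\Gamma\},\\
I(r)&=[s(r),s(r)+r].
\end{align*}
Appendix~B shows that these intervals are nested, so they shrink to a point $\xi^\circ$. Define the common policy
\begin{equation}\label{eq:policy}
Z_i=\operatorname{sign}(\xi_i-\xi^\circ)\,\inf\{r:\xi_i\in I(r)\}.
\end{equation}
A sensor stays silent while its rank lies in a shrinking interval, and then reports the side on which it was left out.

\begin{definition}[Two-extremes policy]
A two-extremes (TE) policy is~\eqref{eq:policy} with the upper set
$\Gamma=\{K_n>\gamma\}\cup\{K_n=\gamma,\ s+w>\gamma'\}$.
\end{definition}

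For given priors we take $\gamma=\log(\pi_0/\pi_1)$. For a given level $\alpha\in(0,1)$ we choose $\gamma,\gamma'$ so that $\Gamma$ has $\cH_0$-probability~$\alpha$.

\section{Performance analysis}\label{sec:main}
\subsection{Consistency}
Fix a common policy that does not depend on the network size, and let $t_0$ be the essential infimum of its firing time $\tau$.

\begin{definition}[Dominance]
The policy is \emph{dominant} if, under each hypothesis, the probability of a wrong sign given $\tau\le t$ tends to zero as $t\downarrow t_0$.
\end{definition}

For unbounded $Z_i$, this is the tail dominance of~\cite{BMM}.

\begin{theorem}[Consistency]\label{th:cons}
The following are equivalent.
\begin{itemize}
\item[a)] The policy is dominant.
\item[b)] $\alpha+\beta\to0$ as $n\to\infty$.
\item[c)] $\alpha+\beta\to0$ as $\nu\to\infty$ for all random sizes $N=N_\nu$ such that $\log(N/\nu)$ is bounded in probability under both hypotheses. Here $N$ may depend on the observations.
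\end{itemize}
A dominant policy exists if and only if $L$ is not essentially bounded.
\end{theorem}
\emph{Proof:} See Appendix~A.

When the first sign is correct, the statistic $\cM_N$ of largest modulus \emph{equals} $\max_{i\le N}Z_i$ under $\cH_1$ and $\min_{i\le N}Z_i$ under $\cH_0$. So c) contains the conclusion of~\cite[Th.~1]{BMM}. Its conditions i) and ii) can be dropped, iii) can be weakened, and iv) is necessary.

\subsection{Optimality}
From now on $n\ge2$ is deterministic, and policies may depend on it.

\begin{theorem}[Best common policy]\label{th:common}
For every upper set $\Gamma$, policy~\eqref{eq:policy} almost surely chooses $\cH_1$ exactly when $(\xi_-,\xi_+)\in\Gamma$. TE policies attain $R_n^c$ for every prior, and minimize $\beta$ among common policies at every level $\alpha\in(0,1)$.
\end{theorem}
\emph{Proof:} See Appendix~B.

One timed bit is therefore worth as much as both extreme ranks sent without quantization. Sensors with different timers can sometimes do better, and the next theorem says when.

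\begin{theorem}[Exact optimality among all policies]\label{th:exact}
\mbox{}
\begin{itemize}
\item[i)] Suppose that $L$ has a log-concave density under $\cH_0$. Then $R_n=R_n^c$ for every $n$ and every prior. At every level $\alpha\in(0,1)$, the TE policy minimizes $\beta$ among all policies.
\item[ii)] Suppose that this density is positive and $C^2$ on an open interval, vanishes elsewhere, and is not log-concave. Then for every $n\ge3$ there is a prior with $R_n<R_n^c$.
\end{itemize}
\end{theorem}
\emph{Proof:} See Appendix~C.

\begin{theorem}[Asymptotic optimality]\label{th:asym}
Suppose that $L$ is unbounded both above and below. For every $\eta>0$ there is $n_0$ with the following property. If $n\ge n_0$ and some policy has errors $(\alpha,\beta)$, then some common policy has errors at most $(1+\eta)\alpha$ and $(1+\eta)\beta$. In particular $R_n^c/R_n\to1$, uniformly in the prior.
\end{theorem}
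\emph{Proof:} See Appendix~D.

\emph{Remark.} The conclusion can fail for bounded $L$. Let $X_i\in\{0,1\}$ report the hypothesis with error probability $p<1/2$, and take equal priors. Then $K_n$ vanishes on the curve $1-w=sp/(1-p)$. The corresponding policy uses timers independent of the data, so $R_n^c=p$ for all $n$. However, three sensors firing in turn can compute $X_1\vee(X_2\wedge X_3)$, whose risk is $(p+3p^2-2p^3)/2<p$.

\subsection{Error decay}
Let $\delta_0=\min\{\Pr_0(L\ge0),\Pr_1(L\le0)\}$, which is positive, and
\begin{align*}
E_n=\inf_{u,v\ge0}\max\{&u-n\log\Pr_0(L\ge-v),\\
&v-n\log\Pr_1(L\le u)\}.
\end{align*}

\begin{theorem}[Optimal decay]\label{th:rate}
Every policy satisfies
\[
\alpha+\beta\ge\tfrac14\delta_0\,e^{-E_n}.
\]
For all large $n$, the TE policy with $\gamma=0$ satisfies
\[
\alpha+\beta\le(2+4E_n^2)\,e^{-E_n}.
\]
We always have $E_n=o(n)$. If $L$ is unbounded, then $E_n\to\infty$ and $-\log R_n=E_n+O(\log E_n)$ for each fixed prior.
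\end{theorem}
\emph{Proof:} See Appendix~E.

\section{Applications}\label{sec:appl}
\subsection{Gaussian observations}
Let $X_i$ have unit variance and mean $-d/2$ or $d/2$, so that $L_i=dX_i$. By Theorem~\ref{th:exact}, thresholding~\eqref{eq:K} gives the whole optimal operating characteristic for every $n$ and $d$.

For equal priors,~\eqref{eq:K} has the sign of $l+u$. Hence \emph{the $\ell$-MO policy is exactly optimal among all policies}. Conditioning on the moduli gives
\begin{equation}\label{eq:gauss}
R_n=\E\,\frac1{1+e^{d\max_i|X_i|}}\sim e^{-d^2/2-d\sqrt{2\log n}}.
\end{equation}
To check the equivalence, let $Q$ be the standard normal tail and $Q(b_n)=1/n$. Then $b_n=\sqrt{2\log n}+o(1)$, and $Y_n=b_n+d/2-\max_i|X_i|\to0$ in probability. The inequality
\begin{equation}\label{eq:Q}
Q(b-s)\ge e^{bs-s^2/2}Q(b),\qquad s\ge0,
\end{equation}
gives $\Pr(Y_n\ge s)\le\exp(-e^{s^2/2})$ for $0\le s\le b_n$. Since also $Y_n\le b_n+d/2$, the variables $e^{dY_n}$ are uniformly integrable. This proves~\eqref{eq:gauss}, and the same equivalence for $\E e^{-d\max_i|X_i|}$.

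At a fixed level $\alpha$, the miss bound in~\cite{BMM} is about $\exp(-d\sqrt{2\log n})$. The optimum is far smaller. The TE policy is at least as good as the level-$\alpha$ test based on $\max_iX_i$. With $(1-Q(b))^n=1-\alpha$, inequality~\eqref{eq:Q} therefore gives
\[
\beta\le\exp\bigl(-\alpha\,e^{db-d^2/2}\bigr),\qquad b=\sqrt{2\log n}+o(1).
\]

\subsection{Energy detection}
Let $X_i$ be centered Gaussian with variance $1$ or $\rho>1$. Now $L$ is bounded below, and the $\ell$-MO policy has $\alpha\to1$. Here $\Pr_1(L>u)=e^{-u/(\rho-1)+o(u)}$. Taking $v=\frac12\log\rho$ and $n\Pr_1(L>u)=1$ bounds $E_n$ above, while $E_n\ge\inf_u\max\{u,n\Pr_1(L>u)\}$. Both bounds are asymptotic to $(\rho-1)\log n$, so
\[
R_n=n^{-(\rho-1)+o(1)}.
\]

\subsection{Clock offsets}
Let sensor $i$ fire at $\tau_i+U_i$, where the offsets $U_i$ are iid, independent of the data, and have finite essential infimum $u_0$. Suppose that
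\[
\Pr_j(\text{wrong sign},\ \tau\le t)\le\epsilon\,\Pr_j(\tau\le t)
\]
for all $t\le t_0+\delta$. Conditioning on $U$ gives the same inequality for $\tau+U$ and all $t\le t_0+u_0+\delta$. Dominance is thus preserved. By Theorem~\ref{th:cons}, \emph{bounded offsets of any size preserve consistency}, which answers a question in~\cite[Sect.~IV-E]{BMM}.

In the symmetric Gaussian example, with $\tau_i=1/|X_i|$ and uniform offsets of any fixed width, even~\eqref{eq:gauss} is preserved. Put $b=\sqrt{2\log n}$ and $m=\lceil n/b^4\rceil$. Except with probability $\exp(-n^{1-o(1)})$, at least $m$ offsets lie within $b^{-3}$ of $u_0$. Let $M$ be the largest modulus among the first $m$ such sensors, truncated at $2b$. The winner's modulus $W$ satisfies $1/W\le1/M+b^{-3}$, so $W\ge M-4/b$. Given the moduli and offsets, the error probability is at most $e^{-dW}$. The overall error is hence at most $(1+o(1))R_m\sim R_n$. It is at least $R_n$ by definition.

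\section{Summary}\label{sec:sum}
Tail dominance characterizes the consistency of one-bit detection with ordered transmissions. The best common timer implements the likelihood ratio test on the two sample extremes. No sensor-dependent design improves on it under log-concavity, and none improves on it asymptotically when the log-likelihood ratio is unbounded in both directions. We have not identified the best sensor-dependent policy at finite $n$ when log-concavity fails.

\appendices
\section{Proof of Theorem~\ref{th:cons}}
Fix a hypothesis. Let $T_i$ be the distribution function of $\tau$ evaluated at $\tau_i$, so that the $T_i$ are iid uniform. Put $G(s)=\Pr(\text{wrong sign},\ T_1\le s)$. Dominance means that $G(s)=o(s)$ under both hypotheses.

Assume a), and fix $C>1$. Suppose that $N\in[\nu/C,C\nu]$ and the decision is wrong. Then either $T_i>C^2/\nu$ for all $i\le\lceil\nu/C\rceil$, or some $i\le C\nu$ has a wrong sign and $T_i\le C^2/\nu$. The error probability is therefore at most
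\[
\Pr(N\notin[\nu/C,C\nu])+e^{-C}+C\nu\,G(C^2/\nu).
\]
Letting $\nu\to\infty$ and then $C\to\infty$ gives c), which contains b). With $n$ sensors the error is at least $nG(1/n)(1-1/n)^{n-1}$. As $G$ is monotone, b) implies a).

Suppose that $L$ is unbounded above; the other case is symmetric. Then $g(t)=\Pr_1(\xi>1-t)$ satisfies $g(t)/t\to\infty$ as $t\downarrow0$. For small $t$, let a sensor have sent $+$ by time $t$ when $\xi>1-t$, and $-$ when $\xi<\sqrt{tg(t)}$. All other ranks fire later. Since $\Pr_1(\xi<s)\le s$, the ratio of wrong to correct firings is at most $\sqrt{t/g(t)}\to0$ under both hypotheses.

Conversely, if $|L|\le C$, then $\Pr_1(+\mid\tau\le t)\le e^{2C}\Pr_0(+\mid\tau\le t)$, which rules out dominance.\hfill$\bullet$

\section{Proof of Theorem~\ref{th:common}}
Let $r<r'$. If $(s,s+r')\notin\Gamma$ then $(s,s+r)\notin\Gamma$, so $s(r')\le s(r)$. If $(w-r,w)\notin\Gamma$, then either $w\le r'$ or $(w-r',w)\notin\Gamma$. Hence $s(r)+r\le s(r')+r'$, and $I(r)\subset I(r')$. It follows that $|Z_i|$ in~\eqref{eq:policy} is uniform under $\cH_0$, hence atomless.

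Now take $r=\xi_+-\xi_-$. Almost surely $\xi_-\ne s(r)$. If $\xi_->s(r)$, the pair belongs to $\Gamma$. Moreover $\xi_+$ lies to the right of $I(r)$, and every other rank lies in $I(r)$ or between $I(r)$ and $\xi_+$. So the sensor holding $\xi_+$ fires first and sends $+$. If $\xi_-<s(r)$, the pair is outside $\Gamma$, and in the same way the sensor holding $\xi_-$ fires first and sends $-$.

By Lemma~\ref{lem:mono} and~\eqref{eq:rule}, every common policy is matched or beaten by a test based on $(\xi_-,\xi_+)$. The best of those tests are the likelihood ratio tests, which TE policies implement.\hfill$\bullet$

\section{Proof of Theorem~\ref{th:exact}}
Let $f$ be the $\cH_0$-density of $L$, let $c=\log(\pi_1/\pi_0)$, and put $\mu=\Pr_0-e^c\,\Pr_1$. If $D_0$ is the event that $\cH_0$ is chosen, the risk is $\pi_0(1-\mu(D_0))$.

\subsection{Part i)}
We bound $\mu(D_0)$ by a line integral, and show by interchanges that the diagonal maximizes that integral.

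\emph{Step 1: relaxation.} Take a monotone policy, and let $s_i(z)=\Pr_0(Z_i\le z)$. Then $\mathbf s(z)$ is a continuous nondecreasing path from $(0,\dots,0)$ to $(1,\dots,1)$, and $s_i(Z_i)=\xi_i$. Suppose that the smallest statistic is $Z_k=z$. Then $D_0$ occurs exactly when $z<0$ and $s_m(z)<\xi_m<s_m(-z)$ for all $m\ne k$. Optimizing the upper endpoints separately for each $(k,z)$ gives
\begin{equation}\label{eq:line}
\mu(D_0)\le\int\sum_kV_k(\mathbf s)\,ds_k,
\end{equation}
where, with the maximum taken over $w_m\in[s_m,1]$,
\[
V_k(\mathbf s)=\max\Bigl[\prod_{m\ne k}(w_m-s_m)-e^{c+\lambda(s_k)}\prod_{m\ne k}\int_{s_m}^{w_m}\!e^\lambda\Bigr].
\]
The density $f$ is positive and continuous in the interior $(\underline l,\bar u)$ of its support, so $\lambda$ is continuous. Each $V_k$ extends continuously to $[0,1]^n$. The only case to check is $\lambda(s_k)\to\infty$, where
\[
0\le V_k\le\Pr_0\Bigl(c+\lambda(s_k)+\sum_{m\ne k}L_m<0\Bigr)\to0 .
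\]

\emph{Step 2: consequences of log-concavity.} For $\underline l<l<u\le\bar u$ define
\begin{align*}
y(l,u)&=\log\E_0[e^{L-l}\mid l<L<u],\\
x(l,u)&=u-l-y(l,u),
\end{align*}
and set both to zero at $u=l$. Clearly $y$ increases with $u$. For $l'>l$, the ratio $f(l'+v)/f(l+v)$ is nonincreasing in $v$. Hence translating an interval to the right cannot increase $y$ or decrease $x$. For $\delta>0$ this gives
\[
x(l,u)\le x(l+\delta,u+\delta)<x(l,u+\delta),
\]
because lowering the left endpoint lowers the conditional mean of $e^L$. So $x$ is strictly increasing in $u$. If $\bar u=\infty$, it tends to infinity with $u$.

For $t\ge0$, let $u_l(t)$ be the largest $u\le\bar u$ with $x(l,u)\le t$. Put $y_l(t)=y(l,u_l(t))$, which is continuous and nondecreasing in $t$. We claim that
\begin{equation}\label{eq:order}
l<l'\quad\Longrightarrow\quad y_l(t)\ge y_{l'}(t).
\end{equation}
Indeed, with $w=u_{l'}(t)-l'$ we have $x(l,l+w)\le x(l',l'+w)\le t$. Hence $u_l(t)\ge l+w$, and $y_l(t)\ge y(l,l+w)\ge y(l',l'+w)$.

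\emph{Step 3: the inner maximum.} Fix $\mathbf s\in(0,1)^n$. Put $l_m=\lambda(s_m)$ and $\Delta=-c-\sum_{m=1}^nl_m$. For an index set $J$ and $u_m\in[l_m,\bar u]$, let $Y_J=\sum_{m\in J}y(l_m,u_m)$ and
\[
W_J(\mathbf u)=(1-e^{Y_J-\Delta})\prod_{m\in J}\Pr_0(l_m<L<u_m).
\]
Then $V_k=\max W_{J_k}$, where $J_k=\{1,\dots,n\}\setminus\{k\}$. If $\Delta\le0$, all the $V_k$ vanish.

Let $\Delta>0$. Write $\mathbf u(t)=(u_{l_m}(t))_m$, and let $t_J$ be the unique root of
\begin{equation}\label{eq:root}
t+\sum_{m\in J}y_{l_m}(t)=\Delta .
\end{equation}
For $m\in J$, direct differentiation gives
\begin{multline*}
\frac{\partial W_J}{\partial u_m}=f(u_m)\bigl(1-e^{x(l_m,u_m)+Y_J-\Delta}\bigr)\\
\times\prod_{m'\in J\setminus\{m\}}\Pr_0(l_{m'}<L<u_{m'}).
\end{multline*}
This has two consequences.
\begin{itemize}
\item[(P1)] $W_J$ is nondecreasing in each coordinate on $\{\mathbf u\le\mathbf u(t_J)\}$.
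\item[(P2)] $\mathbf u(t_J)$ is the unique maximizer of $W_J$.
\end{itemize}
For (P1), note that $x(l_m,u_m)+Y_J\le\Delta$ on that set. For (P2), a maximizer exists in the extended box and has positive value, so all $u_m>l_m$. Put $t=\Delta-Y_J$. If $u_m<\bar u$, then $x(l_m,u_m)=t$. If $u_m=\bar u$, then $x(l_m,u_m)\le t$. Thus $\mathbf u=\mathbf u(t)$, and $t$ solves~\eqref{eq:root}.

\emph{Step 4: interchange.} Let $i\ne k$, $s_i\le s_k$, $\Delta>0$ and $J=J_i\cap J_k$. Since $J_k=J\cup\{i\}$ and $J_i=J\cup\{k\}$, relations~\eqref{eq:order} and~\eqref{eq:root} give
\[
t_{J_k}\le t_{J_i}\le t_J .
\]
By (P2), the envelope theorem applies to the maxima that define $V_i$ and $V_k$. Together with (P1), it gives
\[
-\frac{\partial V_i}{\partial s_k}=W_J(\mathbf u(t_{J_i}))\ge W_J(\mathbf u(t_{J_k}))=-\frac{\partial V_k}{\partial s_i}.
\]
Both sides lie in $[0,1]$, and both derivatives vanish where $\Delta<0$. Integrate this inequality over a square in the $(s_i,s_k)$-plane contained in $\{s_i\le s_k\}$. It follows that crossing the square by moving $s_i$ first gives at least as large a line integral as moving $s_k$ first. By continuity this also holds for squares that meet the boundary of $[0,1]^n$.

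\emph{Step 5: sorting.} Approximate the path in~\eqref{eq:line} by a monotone staircase on a grid of mesh $h$. Each step raises one coordinate by $h$, starting from some level. Whenever a step is followed by one that starts from a lower level, exchange the two. By Step~4 the integral does not decrease. After finitely many exchanges the staircase lies within $h$ of the diagonal in each coordinate.

Integrals of a continuous form converge along uniformly convergent monotone paths. Letting $h\to0$, we find that $\mu(D_0)$ is at most the integral along the diagonal. There, by (P2), the optimal upper endpoints are all equal. That integral is therefore the $\mu$-measure of an event $\{\max_iL_i\le u(\min_iL_i)\}$, for some function $u$. This event is a test based on $(\xi_-,\xi_+)$, so its risk is at least $R_n^c$ by Theorem~\ref{th:common}. Hence $R_n=R_n^c$.

Finally, a TE policy of level $\alpha\in(0,1)$ has a finite threshold $\gamma$. It is thus Bayes optimal among all policies for some positive priors, which gives the claim on $\beta$.

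\subsection{Part ii)}
Choose $x_0$ with $\kappa=(\log f)''(x_0)>0$, and the prior with $c=-nx_0$. Consider intervals of values of $L$ of the form $x_0+m+[-r,r]$. On them, $c+K_n$ is a $C^1$ function of $(m,r)$ that is even in $r$ and equals $nm$ at $r=0$. By the implicit function theorem, the last silent intervals of the TE policy have $m=m_0(r)$, where $m_0$ is $C^1$ and $m_0(0)=m_0'(0)=0$.

Fix a nonzero $h\in C^1[0,1]$ with $h(0)=h(1)=0$ and $|h'|\le1/2$. For $r\le\rho$, shift the interval of sensor~1 by $\rho h(r/\rho)$ and that of sensor~2 by the opposite amount. For small $\rho$ the intervals remain nested, so this defines a policy.

Let $D,D'\in\{\pm1\}$ be the old and new decisions. Put $v_i=L_i-x_0$ and $\sigma=\sum_iv_i$. The decisions differ only in the cube $C_\rho=(m_0(\rho)+[-\rho,\rho])^n$, and the risk decreases by
\begin{equation}\label{eq:gain}
\frac{\pi_0}2\int_{C_\rho}(D'-D)(e^\sigma-1)\prod_if(x_0+v_i)\,d\mathbf v .
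\end{equation}
With $k=(\log f)'(x_0)$, the product equals
\[
f(x_0)^ne^{k\sigma}\bigl(1+\kappa|\mathbf v|^2/2+o(\rho^2)\bigr).
\]
Slice $C_\rho$ by the faces of the shrinking silent cube. For each $r$, the Lebesgue distribution of $\sigma$ is the same on all upper faces. The shifts sum to zero, so they change neither this distribution nor the total speed of those faces. The same holds for the lower faces. Thus $D'-D$ integrates to zero against every function of $\sigma$.

After rescaling by $\rho$, expression~\eqref{eq:gain} is therefore a positive constant times $\rho^{n+3}(\Lambda+o(1))$, where
\[
\Lambda=\int_{[-1,1]^n}(D'-D)\,\sigma|\mathbf v|^2\,d\mathbf v .
\]
Here $D$ has all centers at zero, and $D'$ has centers $(m_1,\dots,m_n)=(h,-h,0,\dots,0)$. The face $v_i=m_i\pm r$ has speed $1\pm m_i'$, and on it $D'\sigma=r\pm\sum_{j\ne i}(v_j-m_j)$. Summing over all faces, the term $v_i^2$ contributes to $\Lambda$ the amount
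\begin{multline*}
\int_0^1(2r)^{n-1}\Bigl(2nr\,m_i^2+\frac83r^2m_im_i'\Bigr)dr\\
=\frac{n-2}3\int_0^1(2r)^nm_i^2\,dr,
\end{multline*}
by integration by parts. Hence $\Lambda>0$ for $n\ge3$.\hfill$\bullet$

\section{Proof of Theorem~\ref{th:asym}}
Let $A_j^i(t)$ and $B_j^i(t)$ be the $\cH_j$-probabilities that $\tau_i\le t$ with sign $+$ and $-$, respectively. Put $S_j^i=1-A_j^i-B_j^i$ and $\Pi_j=\prod_iS_j^i$. All these functions are continuous. Considering the events in which exactly one firing time is at most $t$ gives
\begin{equation}\label{eq:basic}
\alpha\ge\Pi_0\sum_i\frac{A_0^i}{S_0^i},\qquad
\beta\ge\Pi_1\sum_i\frac{B_1^i}{S_1^i}.
\end{equation}
Define $a_i(t)=\int_0^tdA_0^i/S_0^i$ and $b_i(t)=\int_0^tdB_1^i/S_1^i$, with sums $a=\sum_ia_i$ and $b=\sum_ib_i$. Then $\alpha=\int\Pi_0\,da$ and $\beta=\int\Pi_1\,db$.

If $\alpha\beta=0$, the decision is almost surely constant and the claim is trivial. Otherwise fix $\epsilon\in(0,1/2)$ and put $M=1/\epsilon$. Let $t^*$ be the first time at which $\Pi_0=\epsilon\alpha$ or $\Pi_1=\epsilon\beta$. Below we take $t\le t^*$, and ``large $n$'' depends only on $\epsilon,P_0,P_1$.

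\emph{Step 1: a priori bounds.} By~\eqref{eq:basic}, we have $a,b\le M$, $A_0^i\le MS_0^i$ and $B_1^i\le MS_1^i$. The two errors of any single-sensor test sum to at least some $\delta>0$. Hence
\[
\delta\le A_0^i+B_1^i+S_1^i\le MS_0^i+(M+1)S_1^i .
\]
By mutual absolute continuity, if one of $S_0^i,S_1^i$ is small then so is the other. Both therefore exceed a constant $s_*>0$ that depends only on $\epsilon,P_0,P_1$.

\emph{Step 2: the probability of silence.} Let $\phi(y)$ be the $\cH_0$-probability of the lower tail of $\xi$ that has $\cH_1$-probability $y$. This function is continuous and concave, with $\phi(0)=0$. Since $L$ is unbounded below, its right derivative $\phi'(y)$ tends to infinity as $y\downarrow0$. The Neyman--Pearson lemma gives $B_0^i\le\phi(B_1^i)$. With $\Phi=-\log(1-\phi)$, we claim that for large $n$
\begin{equation}\label{eq:silence}
-\log\Pi_0\le(1+\epsilon)a+n\Phi\bigl((1+2\epsilon)b/n\bigr).
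\end{equation}

Choose $y_0>0$ with $\phi(y_0)\le\epsilon e^{-M}/2$. Call sensor $i$ light if $B_1^i\le y_0$, and heavy otherwise. From $d(e^{a_i}S_0^i)=-e^{a_i}dB_0^i$ we get $S_0^i\ge e^{-a_i}(1-e^{a_i}B_0^i)$. For a light sensor it follows that
\begin{align*}
-\log S_0^i&\le a_i-\log(1-B_0^i)+2(e^{a_i}-1)B_0^i\\
&\le(1+\epsilon)a_i+\Phi(B_1^i).
\end{align*}
This proves~\eqref{eq:silence} when $b=0$.

If $b>0$, put $z=(1+\epsilon)b/n$, which is below $y_0$ for large $n$. On $[0,y_0]$ we have $\phi'\le\Phi'\le(1+\epsilon)\phi'$. Treating $y\le z$ and $y\ge z$ separately, concavity of $\phi$ gives
\[
\Phi(y)\le\Phi(z)+\phi'(z)\bigl((1+\epsilon)y-z\bigr),\quad 0\le y\le y_0 .
\]
Sum this over all sensors, with $y=B_1^i$ for light sensors and $y=0$ for heavy ones. Since $\sum_iB_1^i\le b$, we obtain $\sum_{\rm light}\Phi(B_1^i)\le n\Phi(z)$.

There are at most $M/y_0$ heavy sensors. They contribute at most $(M/y_0)\log(1/s_*)$ to $-\log\Pi_0$. If there is one, then $b>y_0$, and
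\[
n\Phi\bigl((1+2\epsilon)b/n\bigr)-n\Phi(z)\ge\epsilon y_0\,\phi'(2M/n)\to\infty .
\]
This absorbs their contribution and proves~\eqref{eq:silence}.

\emph{Step 3: a common policy.} By time $t\le t^*$, let a sensor have sent $+$ if its rank is in the upper tail of $\cH_0$-probability $(1+2\epsilon)a(t)/n$. Let it have sent $-$ if its rank is in the lower tail of $\cH_1$-probability $(1+2\epsilon)b(t)/n$. For large $n$ these tails are disjoint, and the single-sensor silence probabilities $\tilde S_j$ tend to one uniformly.

Since $1-p-q\le e^{-p}(1-q)$ for $p,q\in[0,1]$, inequality~\eqref{eq:silence} gives $\tilde S_0^n\le\Pi_0$. The symmetric argument, using that $L$ is unbounded above, gives $\tilde S_1^n\le\Pi_1$. All remaining ranks fire after $t^*$. They send $+$ if $\Pi_0(t^*)=\epsilon\alpha$, and $-$ otherwise. For large $n$, the false alarm probability is then at most
\[
(1+2\epsilon)\int_0^{t^*}\tilde S_0^{\,n-1}da+\epsilon\alpha\le(1+4\epsilon)\alpha .
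\]
Likewise the miss probability is at most $(1+4\epsilon)\beta$.\hfill$\bullet$

\section{Proof of Theorem~\ref{th:rate}}
Taking $u,v$ large and fixed shows that $E_n=o(n)$. If $E_n<C$, then both $-n\log\Pr_0(L\ge-C)$ and $-n\log\Pr_1(L\le C)$ are below $C$. For unbounded $L$ this fails when $n$ is large, so $E_n\to\infty$.

\emph{Lower bound.} We use the notation and inequality~\eqref{eq:basic} of Appendix~D, which hold for any $P_0,P_1$. Fix $u,v\ge0$, and put
\[
p=\Pr_1(L>u),\quad q=\Pr_0(L<-v),\quad \epsilon_i=e^uA_0^i+e^vB_1^i .
\]
Since $A_1^i\le p+e^uA_0^i$ and $B_0^i\le q+e^vB_1^i$, we have
\[
S_1^i\ge(1-p)\Bigl(1-\frac{\epsilon_i}{\delta_0}\Bigr),\quad
S_0^i\ge(1-q)\Bigl(1-\frac{\epsilon_i}{\delta_0}\Bigr).
\]
As long as $\sum_i\epsilon_i\le\delta_0/2$, it follows that $\Pi_1\ge(1-p)^n/2$ and $\Pi_0\ge(1-q)^n/2$. Because $\Pi_j(t)\to0$, there is a time at which $\sum_i\epsilon_i=\delta_0/2$. At that time,~\eqref{eq:basic} gives
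\[
\alpha+\beta\ge\frac{\delta_0}4\min\{e^{-u}(1-q)^n,\ e^{-v}(1-p)^n\}.
\]
It remains to optimize over $u$ and $v$.

\emph{Upper bound.} By Theorem~\ref{th:common}, the TE policy with $\gamma=0$ has $\alpha+\beta$ equal to the integral of the smaller of the two densities of $(\xi_-,\xi_+)$. Use the coordinates $q=s$ and $p=\Pr_1(\xi>w)$. The region $q>E_n/n$ has $\cH_0$-probability at most $e^{-E_n}$. The region $p>E_n/n$ has $\cH_1$-probability at most $e^{-E_n}$.

On the remaining square, for large $n$, we have $p,q\le1/2$, $u:=\lambda(w)>0$ and $v:=-\lambda(s)>0$. There the two densities are at most $4n^2e^{-u}(1-q)^n$ and $4n^2e^{-v}(1-p)^n$. Moreover $1-q\le\Pr_0(L\ge-v)$ and $1-p\le\Pr_1(L\le u)$, so the smaller density is at most $4n^2e^{-E_n}$. The square has area $E_n^2/n^2$, which gives the bound.\hfill$\bullet$

\end{document}
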